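\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Well-quasi-orderability and clique-width \\ of graph classes closed under induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dabrowski, Johnson and Paulusma \cite{DJP} asked for which containment relations there is a class of
unbounded clique-width that is closed under the relation and well-quasi-ordered by it. Such classes are known for
minors and for induced subgraphs. They pointed out that the example for induced subgraphs is closed neither under
induced minors nor under contractions.

We construct such classes for induced minors and for contractions. This lets us answer the question for every relation
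generated by vertex deletion, edge deletion, edge contraction and vertex dissolution.
Our classes for induced minors are well-quasi-ordered even by the induced subgraph relation.
They include continuum many minimal induced-minor-closed classes of unbounded clique-width.
On one of them, a problem definable in Monadic Second Order Logic is NP-complete and graph isomorphism
is as hard as in general.
\end{abstract}

{\it MSC codes:} 05C75 Structural characterization of families of graphs;
                 05C83 Graph minors; 05C85 Graph algorithms.

\section{Introduction}

Well-quasi-orderability and boundedness of clique-width are two ways of saying that a class of graphs is simple.
The first implies that every closed subclass is described, within the class, by finitely many obstructions.
The second gives polynomial-time algorithms for all problems definable in Monadic Second Order Logic
\cite{CMR,OS} and for graph isomorphism \cite{GS}. In this paper, we ask whether the first property
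implies the second for classes closed under edge contraction.

A class of graphs is {\it hereditary} if it is closed under vertex deletion. It is {\it closed under induced minors}
if it is also closed under edge contraction. Daligault, Rao and Thomass\'e \cite{DRT} asked whether a hereditary class
well-quasi-ordered by the induced subgraph relation must have bounded clique-width. Lozin, Razgon and Zamaraev \cite{LRZ}
showed that it need not. Their counterexample consists of the induced subgraphs of {\it power graphs}, which
are obtained from the path $1,2,\ldots,n$ by joining any two numbers that have the same largest power of $2$ as a divisor.
In the other direction, Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} have recently proved that clique-width is bounded
if the class remains well-quasi-ordered when the vertices carry one of two labels.

In their survey \cite[Section~6]{DJP}, Dabrowski, Johnson and Paulusma raised the same question for other containment relations:
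is there a class of unbounded clique-width which is closed under the relation and well-quasi-ordered by it?
For minors, the class of all graphs is an example \cite{RS}. They observed that the class of \cite{LRZ}
is not closed under contractions, subgraphs or induced minors. The case of subgraphs turns out to be easy.
For induced minors, the known results pointed to a negative answer: the graphs excluding a single induced minor $H$
are well-quasi-ordered by induced minors \cite{BKRT} for exactly the same $H$ for which they have bounded clique-width \cite{BOS}.

We show that the answer for induced minors is nevertheless positive.
Our main result (Theorem~\ref{thm:main}) gives classes of unbounded clique-width which are closed under
induced minors and are well-quasi-ordered already by the induced subgraph relation. They can be chosen to consist of split graphs,
or of complements of bipartite graphs. We deduce a positive answer for contractions (Corollary~\ref{cor:contraction}),
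and then the answer for every relation generated by the four usual operations (Theorem~\ref{thm:all}).

Two further results show how far these classes are from having bounded clique-width.
For minors, and for vertex-minors \cite{GKMW}, there is just one minimal closed class of unbounded clique-width,
while for induced subgraphs there are uncountably many \cite{BC}. We prove that for induced minors there are continuum many
(Theorem~\ref{thm:minimal}). Hence no countable list of obstructing classes characterises bounded clique-width for this relation.
We also show that the algorithmic consequences of bounded clique-width fail, under the usual complexity assumptions
(Theorem~\ref{thm:hard}). The question restricted to classes with finitely many forbidden induced minors is not addressed here.

Our starting point is the construction of \cite{LRZ}. We take from it the idea of a path whose vertices are coloured
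by a self-similar word, and the division of the proof of well-quasi-orderability into the cases of long and short subpaths.
Recurrent words were used to produce uncountably many minimal classes by Brignall and Cocks \cite{BC}, and
Dawar and Sankaran \cite{DS} proved that Monadic Second Order Logic is undecidable on power graphs.
The obstacle to using power graphs is that contracting an edge of the path creates a vertex which lies in two of the cliques.
To avoid this, we pass to the complement, where a contraction {\it intersects} two neighbourhoods instead of uniting them.
We then design a hereditary class of bipartite graphs in which such intersections create nothing new (Theorem~\ref{thm:merge}).

Section~\ref{sec:basic} contains the terminology and the standard facts we need.
The bipartite graphs are constructed in Section~\ref{sec:assemblies}, and the main result is proved in Section~\ref{sec:main}.
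Section~\ref{sec:further} deals with minimal classes and with algorithms.

\section{Notation and definitions}
\label{sec:basic}

All graphs are simple and, apart from the ray introduced in Section~\ref{sec:assemblies}, finite.
The graph with no vertices is allowed, and classes are closed under isomorphism.
We write $N(u)$ for the set of neighbours of a vertex $u$.
A graph is {\it co-bipartite} if its complement is bipartite. It is {\it split} if its vertices can be partitioned into
a clique and an independent set.

We use four operations on graphs:
\begin{itemize}
\item {\it vertex deletion} and {\it edge deletion};
\item {\it contraction} of an edge $uz$, which replaces $u$ and $z$ by one vertex adjacent to all other vertices in $N(u)\cup N(z)$;
\item {\it dissolution}, which is the contraction of an edge $uz$ such that $u$ has exactly two neighbours and these are non-adjacent.
\end{itemize}
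For a set $O$ of operations, we write $G\le_O G'$ if a graph isomorphic to $G$ can be obtained from $G'$ by a possibly empty sequence of operations
from $O$. Vertex deletion alone gives the {\it induced subgraph} relation. Together with contraction it gives the
{\it induced minor} relation, and together with dissolution the {\it induced topological minor} relation.

A quasi-order is a {\it well-quasi-order} if every infinite sequence $x_1,x_2,\ldots$ has terms $x_i\le x_{i'}$ with $i<i'$.
In particular, it has no infinite antichain. We need two classical facts \cite{Higman}.
First, a finite product of well-quasi-orders is a well-quasi-order. Second, so is the set of finite sequences over
a well-quasi-order, where one sequence precedes another if it is dominated term by term by a subsequence of the other.

The {\it clique-width} of a graph is the least number of labels with which it can be built by creating labelled vertices,
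taking disjoint unions, joining all vertices of one label to all vertices of another, and renaming labels.
It does not increase under vertex deletion. The following lower bound technique is standard, see e.g.\ \cite{GR}.

\begin{lemma}\label{lem:cut}
Let $G$ be a graph with $n\ge 2$ vertices and of clique-width at most $k$. Then there is a set $U\subseteq V(G)$ with
$n/3\le |U|\le 2n/3$ such that the vertices of $U$ have at most $k$ different neighbourhoods in $V(G)\setminus U$.
\end{lemma}

\begin{proof}
Descend from the root of an expression that builds $G$ with $k$ labels, choosing the larger operand at each disjoint union.
Stop at the first subexpression with at most $2n/3$ vertices, and let $U$ be its vertex set. Then $|U|>n/3$.
Two vertices of $U$ that have the same label at this point are treated alike by all later operations, so they have
the same neighbours outside $U$.
\end{proof}

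\section{Merging vertices in bipartite graphs}
\label{sec:assemblies}

In this section, we associate a class of bipartite graphs with each infinite word of a certain form.
We prove that the class is closed under replacing two vertices by the intersection of their neighbourhoods.

Let $\Sigma_1,\Sigma_2,\ldots$ be pairwise disjoint finite alphabets. The letters of $\Sigma_j$ are said to have {\it level} $j$.
For each $j\ge1$, choose a non-empty word $u_j$ over $\Sigma_j$, and denote its length by $s_j$. Let $f_0$ be the empty word and,
if $u_j=a_1a_2\ldots a_{s_j}$, let
\[
f_j=f_{j-1}\,a_1\,f_{j-1}\,a_2\,f_{j-1}\ldots f_{j-1}\,a_{s_j}\,f_{j-1}.
\]
Each $f_{j-1}$ is a proper prefix of $f_j$, so these words converge to an infinite word $w=w_1w_2\ldots$.
We call any word obtained in this way {\it admissible}. Admissible words are a version of Toeplitz sequences \cite{JK}.
The simplest one, with $u_j$ being the single letter $j$, is $1\,2\,1\,3\,1\,2\,1\,4\ldots$, which is the word behind power graphs.

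Put $p_0=1$ and $p_j=(s_j+1)p_{j-1}$. Then $f_j$ has length $p_j-1$ and contains letters of each of the levels $1,\ldots,j$ and of no other level.
For every $j$ we have
\begin{equation}\label{eq:blocks}
w=f_j\,b_1\,f_j\,b_2\,f_j\,b_3\ldots,
\end{equation}
where $b_1,b_2,\ldots$ are letters of level greater than $j$. Indeed, by induction on $l$, each $f_l$ with $l\ge j$ consists of copies
of $f_j$ separated by single letters of level greater than $j$.

Fix an admissible word $w$. The {\it ray} is the infinite path $1,2,3,\ldots$. Each of its vertices is {\it odd} or {\it even}.
For every $m\ge1$, we give the {\it colour} $w_m$ to the odd vertex $6m-3$ and to the even vertex $6m$.
All other vertices are {\it uncoloured}. Thus the ray looks as follows, where $\circ$ is an uncoloured vertex:
\[
\circ-\circ-w_1-\circ-\circ-w_1-\circ-\circ-w_2-\circ-\circ-w_2-\circ-\circ-w_3-\cdots
\]
An {\it interval} is a finite non-empty set of consecutive vertices of the ray. For $j\ge1$, let $J_j$ be the interval $\{1,\ldots,6(p_j-1)\}$.
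A {\it translate} of $J_j$ is an interval $J_j+6rp_j$ with an integer $r\ge0$.

\begin{claim}\label{claim:ray}
Let $j,t\ge 1$.
\begin{itemize}
\item[(a)] The shift from $J_j$ to any of its translates preserves parities and colours, and takes uncoloured vertices to uncoloured ones.
Different translates are disjoint and no edge of the ray joins them.
\item[(b)] Every interval with at least $6(t+1)p_j$ vertices contains $t$ translates of $J_j$.
\item[(c)] An interval with at most $p_j$ vertices carries at most one colour of level greater than $j$.
\end{itemize}
\end{claim}

\begin{proof}
Part (a) follows from (\ref{eq:blocks}) and from the fact that six vertices lie between consecutive translates.
For (b), cut the ray into blocks of $6p_j$ vertices. Each block contains a translate, and the interval contains at least $t$ complete blocks.
For (c), the letters of level greater than $j$ occupy the positions of $w$ divisible by $p_j$.
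So two vertices with different colours of level greater than $j$ are at distance at least $6p_j-3\ge p_j$ on the ray.
\end{proof}

\begin{definition}
A {\sc piece} is a copy of the path induced on the ray by an interval, in which every vertex keeps its parity and its colour (if it has one).
An {\sc assembly} over $w$ is a graph obtained from a finite family of vertex-disjoint pieces by joining every coloured odd vertex
to every even vertex of the same colour.
\end{definition}

The intervals copied by different pieces may overlap or coincide. We call the edges of the pieces {\it path edges} and
the added edges {\it colour edges}. An assembly is bipartite, its parts being the odd and the even vertices.
Coloured vertices of one piece are at distance at least three along that piece. Therefore,
\begin{itemize}
\item an edge is a colour edge if both of its ends are coloured, and a path edge otherwise;
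\item an uncoloured vertex has at most two neighbours, and it is joined to them by path edges.
\end{itemize}

For two assemblies, we write $H\preceq H'$ if there is a parity-preserving isomorphism from $H$ to an induced subgraph of $H'$.
Colours need not be preserved. A single long piece is enough to accommodate any given assembly.

\begin{lemma}\label{lem:long}
For every assembly $H$ there is a number $L$ such that $H\preceq H'$ for every assembly $H'$ that has a piece with at least $L$ vertices.
\end{lemma}

\begin{proof}
Let $H$ have $t$ pieces, where we may assume $t\ge1$. Choose $j$ so that all of them are copies of subintervals of $J_j$, and let $L=6(t+1)p_j$.
By Claim~\ref{claim:ray}(b), a piece of $H'$ with at least $L$ vertices contains copies of $t$ translates of $J_j$.
Map the $i$-th piece of $H$ into the $i$-th translate by the corresponding shift. By Claim~\ref{claim:ray}(a), this map preserves parities
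and colours, and no path edge joins the images of different pieces. Colour edges are determined by parities and colours,
so the image induces a copy of $H$.
\end{proof}

Let $u$ and $z$ be distinct vertices of a graph $H$. To {\it merge} them is to delete both and to add a new vertex whose neighbourhood
is $N(u)\cap N(z)$.

\begin{theorem}\label{thm:merge}
Deleting a vertex of an assembly, or merging two of its vertices, produces an assembly over the same word, in which the remaining vertices keep their parities.
If two vertices of the same parity are merged, then the new vertex has this parity too.
\end{theorem}

\begin{proof}
Deleting a vertex or a path edge replaces one piece by at most two pieces, and the colour edges between the remaining vertices do not change.
So both operations produce assemblies. Now let $u$ and $z$ be the vertices to be merged.

Assume first that one of them, say $u$, is uncoloured. Then all edges at $u$ are path edges. Delete every edge $ux$ with $x\notin N(z)$,
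and then delete $z$. The result is an assembly, and it is the merged graph with $u$ in the role of the new vertex.

Assume now that both $u$ and $z$ are coloured. An uncoloured common neighbour would put them at distance two along a piece, which is impossible.
So every common neighbour is joined to both of them by colour edges.
\begin{itemize}
\item If $u$ and $z$ have the same colour and the same parity, then $N(u)\cap N(z)$ is the set of all vertices of this colour and of the opposite parity.
We delete $u$ and $z$ and add a one-vertex piece which is a copy of $u$.
\item Otherwise, $N(u)\cap N(z)$ is empty. We delete $u$ and $z$ and add a one-vertex piece which is uncoloured and has the parity of $u$.
\end{itemize}
In both cases the resulting assembly is the merged graph.
\end{proof}

\section{Main result}
\label{sec:main}

With an assembly $H$ we associate two graphs on the vertex set $V(H)$.
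\begin{itemize}
\item $C(H)$ is the complement of $H$.
\item $S(H)$ is obtained from $C(H)$ by deleting all edges between even vertices.
\end{itemize}
The graph $C(H)$ is co-bipartite, and $S(H)$ is split. If $H\preceq H'$, then $C(H)$ is an induced subgraph of $C(H')$ and
$S(H)$ is an induced subgraph of $S(H')$. Let ${\cal C}_w$ and ${\cal S}_w$ be the classes of all graphs $C(H)$ and $S(H)$, respectively,
where $H$ is an assembly over $w$.

\begin{theorem}\label{thm:main}
For every admissible word $w$, each of the classes ${\cal C}_w$ and ${\cal S}_w$ is closed under induced minors,
is well-quasi-ordered by the induced subgraph relation, and has unbounded clique-width.
\end{theorem}

An induced subgraph is also an induced minor and an induced topological minor. So these classes are well-quasi-ordered
by those two relations as well.

\subsection{Plan of the proof}

The word $w$ is fixed throughout this section. We proceed in the following steps.
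\begin{itemize}
\item[1.] In Section~\ref{sec:closure}, we express contractions in $C(H)$ and $S(H)$ through the operations of Theorem~\ref{thm:merge}.
\item[2.] In Section~\ref{sec:wqo}, we show that assemblies are well-quasi-ordered. Long pieces are handled by Lemma~\ref{lem:long}.
Short pieces have finitely many types, up to the name of one colour.
\item[3.] In Section~\ref{sec:cw}, we show that every balanced partition of a long piece separates
\begin{itemize}
\item the ends of many path edges, or
\item the vertices of many colours.
\end{itemize}
Either outcome forces large clique-width.
\item[4.] In Section~\ref{sec:proof}, we complete the proof of Theorem~\ref{thm:main} and apply it to the other containment relations.
\end{itemize}

\subsection{Closure under induced minors}
\label{sec:closure}

\begin{lemma}\label{lem:closure}
The classes ${\cal C}_w$ and ${\cal S}_w$ are closed under vertex deletion and edge contraction.
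\end{lemma}

\begin{proof}
Deleting a vertex from $C(H)$ or $S(H)$ corresponds to deleting it from $H$, so both classes are hereditary by Theorem~\ref{thm:merge}.

Contract an edge $uz$ of $C(H)$. The new vertex is non-adjacent to a vertex $x$ exactly when both $u$ and $z$ are non-adjacent to $x$ in $C(H)$,
that is, when $x$ is a common neighbour of $u$ and $z$ in $H$. Hence the resulting graph is $C(H')$, where $H'$ is obtained from $H$ by merging $u$ and $z$.
By Theorem~\ref{thm:merge}, it belongs to ${\cal C}_w$.

Now contract an edge $uz$ of $S(H)$. At least one of its ends, say $u$, is odd.
If $z$ is even, then every neighbour of $z$ in $S(H)$ is odd, and so is equal or adjacent to $u$. The contraction then amounts to deleting $z$.
If $z$ is odd, then the new vertex is adjacent to all other odd vertices, and to all even vertices except the common neighbours of $u$ and $z$ in $H$.
The resulting graph is $S(H')$, where $H'$ is obtained by merging $u$ and $z$ into an odd vertex. Again Theorem~\ref{thm:merge} applies.
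\end{proof}

\subsection{Well-quasi-orderability of assemblies}
\label{sec:wqo}

\begin{lemma}\label{lem:wqo}
The assemblies over $w$ are well-quasi-ordered by $\preceq$.
\end{lemma}

\begin{proof}
Let $H_1,H_2,\ldots$ be an infinite sequence of assemblies. If their pieces are arbitrarily long, then $H_1\preceq H_i$ for some $i>1$ by Lemma~\ref{lem:long}.
So we may choose $j\ge1$ such that every piece of every $H_i$ has at most $p_j$ vertices.

Call a colour {\it small} if its level is at most $j$, and {\it large} otherwise. There are finitely many small colours.
By Claim~\ref{claim:ray}(c), each piece carries at most one large colour. The {\it type} of a piece is the list of the parities and colours
of its vertices in their order along the piece, with the large colour replaced by the symbol $*$. The set $T$ of types is finite.

We encode $H_i$ by vectors in $\mathbb{N}^T$. The vector $n^i_0$ counts, for each type, the pieces of $H_i$ with no large colour.
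For every large colour $a$ occurring in $H_i$, the vector $n^i_a$ counts, for each type, the pieces that carry $a$.
The code of $H_i$ is the pair formed by $n^i_0$ and a list of the vectors $n^i_a$ in any order.
By the two facts recalled in Section~\ref{sec:basic}, the codes are well-quasi-ordered. So there are $i<i'$ and an injection $\varphi$ from the large colours of $H_i$
to those of $H_{i'}$ such that, coordinatewise,
\[
n^i_0\le n^{i'}_0\qquad\text{and}\qquad n^i_a\le n^{i'}_{\varphi(a)}\ \text{ for every large colour $a$ of $H_i$.}
\]

Accordingly, map the pieces of $H_i$ injectively to pieces of $H_{i'}$ of the same type, sending those that carry $a$ to pieces that carry $\varphi(a)$.
The resulting map on vertices preserves parities, and it preserves the presence and absence of path edges.
It fixes the small colours and renames the large ones injectively, so it also preserves the presence and absence of colour edges.
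Thus $H_i\preceq H_{i'}$.
\end{proof}

\subsection{Long pieces and clique-width}
\label{sec:cw}

\begin{lemma}\label{lem:cw}
Let $k\ge1$ and $n=36(6k+1)p_{k+1}$. Let $H$ be the assembly whose only piece is the interval $\{1,\ldots,n\}$.
Then both $C(H)$ and $S(H)$ have clique-width greater than $k$.
\end{lemma}

\begin{proof}
Let $U\subseteq V(H)$ satisfy $n/3\le|U|\le2n/3$. We will find $k+1$ vertices in $U$, all of the same parity, whose neighbourhoods in $H$
differ pairwise outside $U$. This suffices by Lemma~\ref{lem:cut}. Indeed, a vertex that distinguishes two of them in $H$ has the opposite parity,
and so it also distinguishes them in $C(H)$ and in $S(H)$. Call a path edge {\it crossing} if exactly one of its ends is in $U$.

Suppose first that there are at least $6k+1$ crossing edges. Taking every third one along the path, we obtain $2k+1$ disjoint crossing edges
such that no path edge joins two of them. Among these there are $k+1$ edges $x_0y_0,\ldots,x_ky_k$, with $x_i\in U$ and $y_i\notin U$,
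such that all $x_i$ have the same parity. Let $i\ne l$. At least one of $x_i$ and $y_i$ is uncoloured, and an uncoloured vertex is incident with path edges only.
If $y_i$ is uncoloured, then it is adjacent to $x_i$ but not to $x_l$. If $x_i$ is uncoloured, then $y_l$ is adjacent to $x_l$ but not to $x_i$.
So $x_0,\ldots,x_k$ are as required.

Suppose now that there are at most $6k$ crossing edges. They cut the path into at most $6k+1$ intervals, each lying inside $U$ or outside $U$.
Hence each of $U$ and $V(H)\setminus U$ contains an interval with at least $n/(3(6k+1))=12p_{k+1}$ vertices. By Claim~\ref{claim:ray}(b), each of them contains a translate of $J_{k+1}$.
The word $f_{k+1}$ contains $k+1$ distinct letters $a_0,\ldots,a_k$. So for each $i$ there are an odd vertex $x_i\in U$ and an even vertex $y_i\notin U$ of colour $a_i$.
Then $x_i$ is adjacent to $y_l$ exactly when $i=l$, and again $x_0,\ldots,x_k$ are as required.
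\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and other containment relations}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both classes are closed under induced minors by Lemma~\ref{lem:closure}. They are well-quasi-ordered by the induced subgraph relation
by Lemma~\ref{lem:wqo} and the remark following the definition of $C(H)$ and $S(H)$. Their clique-width is unbounded by Lemma~\ref{lem:cw}.
\end{proof}

\begin{corollary}\label{cor:contraction}
There is a class of connected graphs which is closed under contractions, is well-quasi-ordered by the contraction relation,
and has unbounded clique-width.
\end{corollary}

\begin{proof}
For a graph $G$, let $G^+$ be obtained by adding a vertex adjacent to all vertices of $G$. Consider the class ${\cal U}=\{G^+:G\in{\cal C}_w\}$.
Its graphs are connected and have unbounded clique-width.

Adding an uncoloured one-vertex piece to an assembly shows that ${\cal U}\subseteq{\cal C}_w$. Since ${\cal C}_w$ is hereditary, ${\cal U}$
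consists exactly of those graphs of ${\cal C}_w$ that have a vertex adjacent to all others. This property is preserved by contractions,
so ${\cal U}$ is closed under contractions.

Finally, let $G_1$ be an induced subgraph of $G_2$. Contracting the edges of $G_2^+$ between the added vertex and $V(G_2)\setminus V(G_1)$ gives $G_1^+$.
So ${\cal U}$ is well-quasi-ordered by contractions.
\end{proof}

The remaining relations can be treated with known results, and we obtain the complete answer.

\begin{theorem}\label{thm:all}
Let $O$ be a set of operations chosen from vertex deletion, edge deletion, contraction and dissolution.
There is a class of unbounded clique-width which is closed under $O$ and well-quasi-ordered by $\le_O$ if and only if
\begin{itemize}
\item[(1)] either $O$ does not contain edge deletion, and contains vertex deletion or contraction,
\item[(2)] or $O$ contains both deletions, and contains contraction or dissolution.
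\end{itemize}
\end{theorem}

\begin{proof}
Recall that a dissolution is a special contraction. In case (1), we take ${\cal C}_w$ if $O$ contains vertex deletion,
and the class of Corollary~\ref{cor:contraction} otherwise.

In case (2), if $O$ contains contraction, then $\le_O$ is the minor relation, which well-quasi-orders all graphs \cite{RS}.
Otherwise $\le_O$ is the topological minor relation, and we take the graphs of maximum degree at most three.
On these graphs the relation coincides with the minor relation. They have unbounded treewidth, and hence unbounded clique-width,
because a class of bounded clique-width with no $K_{t,t}$ subgraph has bounded treewidth \cite{GW}.

Conversely, suppose that neither (1) nor (2) holds, and let $X$ be closed under $O$ and well-quasi-ordered by $\le_O$.
We show that $X$ has bounded treewidth, which implies bounded clique-width \cite{CO}. There are three cases.
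\begin{itemize}
\item $O$ contains no operation other than dissolution. The graphs of $X$ to which no operation of $O$ applies form an antichain,
so there are finitely many of them. Every graph of $X$ is a subdivision of one of these.
\item $O$ contains edge deletion but not vertex deletion. Then the edgeless graphs form an antichain. Hence the graphs of $X$ have bounded order.
\item $O$ consists of the two deletions. Then the cycles form an antichain, so the graphs of $X$ have no long cycles.
A graph whose longest cycle has length $c$ has treewidth at most $c-1$ \cite{Birmele}, and forests have treewidth at most one. \qedhere
\end{itemize}
\end{proof}

\section{Minimal classes and algorithmic consequences}
\label{sec:further}

So far the choice of the word has played no role. We now vary it, and for this we need to recognise the pieces and colours of an assembly from the graph alone.

\subsection{Recovering pieces and colours}

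Call an assembly {\it saturated} if every piece begins and ends with a coloured vertex, and every colour that occurs in the assembly
appears on at least three odd and at least three even vertices. The second condition can always be achieved by adding one-vertex pieces.
In a saturated assembly, the coloured vertices are exactly the vertices of degree at least three. A {\it colour class} is the set of all vertices of one colour.

\begin{lemma}\label{lem:rigid}
Let $H$ be a saturated assembly, and let $H'$ be an assembly over a possibly different admissible word.
Every graph isomorphism from $H$ to $H'$ maps colour classes onto colour classes, uncoloured vertices to uncoloured vertices, and pieces onto pieces.
\end{lemma}

\begin{proof}
Identify the two graphs by means of the isomorphism. Let $Q$ be a colour class of $H$. It induces a complete bipartite graph with both parts of size at least three.
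Its vertices have degree at least three, so they are coloured in $H'$, and the edges between them are colour edges of $H'$.
Hence all vertices of $Q$ have the same colour in $H'$, and the two parts of $Q$ have opposite parities in $H'$.
Any further vertex of this colour in $H'$ would have at least three neighbours in $Q$. But a vertex outside $Q$ is joined to $Q$ only by path edges of $H$,
so it has at most two neighbours there. Thus $Q$ is a colour class of $H'$.

Now let $x$ be uncoloured in $H$. The piece containing $x$ begins and ends with coloured vertices, so $x$ has a neighbour in some colour class $Q$ of $H$.
If $x$ were coloured in $H'$, this edge would be a colour edge of $H'$, and $x$ would belong to $Q$, a contradiction.

Therefore $H$ and $H'$ have the same uncoloured vertices, and so the same path edges. The pieces are the components of the spanning subgraph formed by the path edges.
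\end{proof}

\subsection{Minimal classes of unbounded clique-width}

\begin{lemma}\label{lem:minimal}
Every proper hereditary subclass of ${\cal C}_w$ or of ${\cal S}_w$ has bounded clique-width.
\end{lemma}

\begin{proof}
We consider ${\cal C}_w$; the proof for ${\cal S}_w$ is identical. Let $X$ be a hereditary subclass that omits a graph $C(H)$.
By Lemma~\ref{lem:long}, there is $j\ge 1$ such that all pieces of any assembly $H'$ with $C(H')\in X$ have at most $p_j$ vertices.
Define small and large colours as in the proof of Lemma~\ref{lem:wqo}, and let $q$ be the number of small colours.

We build $C(H')$ one piece at a time. The pieces with no large colour come first, and the others follow in groups, one group for each large colour.
The label of a vertex already built records its parity and its {\it status}. The status is its colour if this colour is small,
$*$ if it has the large colour of the current group, and $0$ otherwise. This takes $2(q+2)$ labels.

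To add a piece, we create its vertices with distinct auxiliary labels, of which $p_j$ suffice.
Whether a given new vertex is adjacent to an old vertex depends only on the label of the old vertex.
So we can add all edges incident with the new vertices, and then give these vertices their proper labels.
When a group is finished, we rename the status $*$ to $0$. Hence $C(H')$ has clique-width at most $p_j+2(q+2)$.
\end{proof}

\begin{theorem}\label{thm:minimal}
There are continuum many classes that are minimal, under inclusion, among the induced-minor-closed classes of unbounded clique-width.
They can all be chosen well-quasi-ordered by the induced subgraph relation.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:minimal}, every class ${\cal C}_w$ has these properties. It remains to find continuum many different ones.
Call an integer $d\ge2$ a {\it gap} of $w$ if some letter has two consecutive occurrences in $w$ at distance $d$.

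We claim that if ${\cal C}_w={\cal C}_{w'}$, then every gap of $w$ is a gap of $w'$. Let $m$ and $m+d$ be consecutive positions of a letter in $w$, with $d\ge 2$.
Take the piece $\{6m-3,\ldots,6(m+d)\}$ and add one-vertex pieces to obtain a saturated assembly $H$.
In the long piece, the colour $w_m$ appears exactly at distances $0$, $3$, $6d$ and $6d+3$ from either end.
Since $C(H)\in{\cal C}_{w'}$, the graph $H$ is isomorphic to an assembly over $w'$. By Lemma~\ref{lem:rigid}, the ray of $w'$ has an interval
$\{i,\ldots,i+6d+3\}$ in which some colour appears exactly at $i$, $i+3$, $i+6d$ and $i+6d+3$.
If the coloured vertex $i+3$ were odd, then $i+6$ would have the same colour, which is impossible as $d\ge2$.
So $i+3=6m'$ for some $m'$. Then $m'$ and $m'+d$ are consecutive positions of a letter in $w'$, which proves the claim.

Now let $u_j$ consist of the letter $j$ repeated $s_j$ times, where each $s_j$ is $2$ or $4$. All numbers $p_j$ are then odd.
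The letter $j$ occupies the positions divisible by $p_{j-1}$ but not by $p_j$, so the distances between its consecutive occurrences are exactly $p_{j-1}$ and $2p_{j-1}$.
Hence the odd gaps of $w$ are $p_1,p_2,\ldots$, and they determine the sequence $s_1,s_2,\ldots$.
Different sequences therefore give different classes.
\end{proof}

\subsection{Hard problems on a well-quasi-ordered class}

In the next theorem, Monadic Second Order Logic allows quantification over vertices and over sets of vertices.

\begin{theorem}\label{thm:hard}
There is a class $X$, closed under induced minors and well-quasi-ordered by the induced subgraph relation, such that
\begin{itemize}
\item[(1)] some problem definable in Monadic Second Order Logic is NP-complete on $X$, and
\item[(2)] the isomorphism problem for arbitrary graphs reduces in polynomial time to the isomorphism problem for graphs in $X$.
\end{itemize}
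\end{theorem}

\begin{proof}
Let $\Sigma_j$ have $N_j=2^{2^j}$ letters. Let $u_j$ be the concatenation, in lexicographic order, of all words $ab$ with $a,b\in\Sigma_j$ and $a\ne b$.
Let $w$ be the resulting admissible word and $X={\cal C}_w$. Since $s_j+1\le 2N_j^2\le N_j^3$ and $N_1\cdots N_{j-1}\le N_j$, we have $p_{j-1}\le N_j^3$.

Let $\Gamma$ be a graph with $n\ge2$ vertices, none of them isolated. Both $3$-colourability and isomorphism reduce to this case by adding a vertex adjacent to
each isolated vertex (for $3$-colourability) or to all vertices (for isomorphism).
Take the least $j$ with $N_j\ge n$. Then $N_j\le n^2$, and so $p_{j-1}\le n^6$. Identify the vertices of $\Gamma$ with distinct letters of $\Sigma_j$.

For every ordered pair $(a,b)$ of adjacent vertices of $\Gamma$, the word $a\,f_{j-1}\,b$ occurs in $w$, say in positions $m,\ldots,m+p_{j-1}$.
Take the piece $\{6m-3,\ldots,6(m+p_{j-1})\}$ and call it {\it long}. Its ends have colours $a$ and $b$, and its sequence of parities and colours depends only on $j$, $a$ and $b$.
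Add three odd and three even one-vertex pieces of every colour occurring in the long pieces. This gives a saturated assembly $H_\Gamma$.
The graph $C(H_\Gamma)$ belongs to $X$ and can be constructed in time polynomial in $n$.

The graph $\Gamma$ can be read off from $H_\Gamma$. Its vertices are the colour classes that contain an end of a long piece.
Two such classes are adjacent exactly when some long piece has one end in each.
By Lemma~\ref{lem:rigid}, it follows that an isomorphism between $H_\Gamma$ and $H_{\Gamma'}$ yields one between $\Gamma$ and $\Gamma'$.
Conversely, an isomorphism between $\Gamma$ and $\Gamma'$ yields one between $H_\Gamma$ and $H_{\Gamma'}$, by renaming the colours of level $j$.
This proves (2).

For (1), call an edge of an arbitrary graph {\it thin} if one of its ends has degree at most two. Consider the property that the vertices can be partitioned into three sets so that
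\begin{itemize}
\item the ends of every edge that is not thin lie in the same set, and
\item two distinct vertices lie in different sets whenever they are connected by a path of thin edges and each is incident with exactly one thin edge.
\end{itemize}
This property is in NP and is definable in Monadic Second Order Logic. In $H_\Gamma$, the thin edges are the path edges.
So the first condition says that each colour class lies in one set, and the second says that the two ends of each long piece lie in different sets.
Hence $H_\Gamma$ has the property if and only if $\Gamma$ is $3$-colourable. The problem of deciding whether the complement of a given graph has this property
is therefore definable in Monadic Second Order Logic and NP-complete on $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS}
R.~Belmonte, Y.~Otachi, and P.~Schweitzer.
\newblock Induced minor free graphs: isomorphism and clique-width.
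\newblock {\em Algorithmica}, 80:29--47, 2018.

\bibitem{Birmele}
E.~Birmel\'e.
\newblock Tree-width and circumference of graphs.
\newblock {\em J. Graph Theory}, 43:24--25, 2003.

\bibitem{BKRT}
J.~B{\l}asiok, M.~Kami\'nski, J.-F. Raymond, and T.~Trunck.
\newblock Induced minors and well-quasi-ordering.
\newblock {\em J. Comb. Theory Ser. B}, 134:110--142, 2019.

\bibitem{BC}
R.~Brignall and D.~Cocks.
\newblock Uncountably many minimal hereditary classes of graphs of unbounded clique-width.
\newblock {\em Electron. J. Combin.}, 29(1), 2022.

\bibitem{CMR}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
\newblock Linear time solvable optimization problems on graphs of bounded clique-width.
\newblock {\em Theory Comput. Syst.}, 33:125--150, 2000.

\bibitem{CO}
B.~Courcelle and S.~Olariu.
\newblock Upper bounds to the clique width of graphs.
\newblock {\em Discrete Appl. Math.}, 101:77--114, 2000.

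\bibitem{DJP}
K.~K. Dabrowski, M.~Johnson, and D.~Paulusma.
\newblock Clique-width for hereditary graph classes.
\newblock In {\em Surveys in Combinatorics 2019}, pages 1--56. Cambridge University Press, 2019. arXiv:1901.00335.

\bibitem{DRT}
J.~Daligault, M.~Rao, and S.~Thomass\'e.
\newblock Well-quasi-order of relabel functions.
\newblock {\em Order}, 27:301--315, 2010.

\bibitem{DS}
A.~Dawar and A.~Sankaran.
\newblock MSO undecidability for hereditary classes of unbounded clique width.
\newblock In {\em Computer Science Logic (CSL)}, 2022.

\bibitem{DMT}
J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk.
\newblock Hereditary 2-WQO graph classes have bounded clique-width.
\newblock arXiv:2607.10939, 2026.

\bibitem{GKMW}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan.
\newblock The grid theorem for vertex-minors.
\newblock {\em J. Comb. Theory Ser. B}, 158:93--116, 2023.

\bibitem{GR}
M.~C. Golumbic and U.~Rotics.
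\newblock On the clique-width of some perfect graph classes.
\newblock {\em Int. J. Found. Comput. Sci.}, 11:423--443, 2000.

\bibitem{GS}
M.~Grohe and P.~Schweitzer.
\newblock Isomorphism testing for graphs of bounded rank width.
\newblock In {\em FOCS}, pages 1010--1029, 2015.

\bibitem{GW}
F.~Gurski and E.~Wanke.
\newblock The tree-width of clique-width bounded graphs without $K_{n,n}$.
\newblock In {\em WG}, pages 196--205, 2000.

\bibitem{Higman}
G.~Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{JK}
K.~Jacobs and M.~Keane.
\newblock 0-1-sequences of Toeplitz type.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 13:123--131, 1969.

\bibitem{LRZ}
V.~Lozin, I.~Razgon, and V.~Zamaraev.
\newblock Well-quasi-ordering versus clique-width.
\newblock {\em J. Comb. Theory Ser. B}, 130:1--18, 2018.

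\bibitem{OS}
S.~Oum and P.~Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em J. Comb. Theory Ser. B}, 96:514--528, 2006.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors XX. Wagner's conjecture.
\newblock {\em J. Comb. Theory Ser. B}, 92:325--357, 2004.

\end{thebibliography}

\end{document}
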